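\documentclass[11pt,a4paper]{article}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PSL}{\mathrm{PSL}}
\begin{document}

{\Large\bfseries Identities for coherent markings: a correction and a short proof}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
Parlier associated a length identity to every coherent marking of the curves on a hyperbolic surface. As stated, the identity is false: for one marking of the thrice punctured sphere it reads $2=1$, and there are counterexamples on every surface. We give a short proof of the correct statement, which has the same gap functions, applies to all coherent markings, and contains a non-negative remainder. A topological condition decides exactly when the remainder vanishes. It vanishes for a family of markings that involves every closed geodesic and includes the Basmajian and McShane cases.

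\section{Introduction}

The identities of Basmajian \cite{Basmajian} and McShane \cite{McShane} both come from cutting a boundary element of a hyperbolic surface into intervals, called gaps, according to the behavior of the geodesics that leave it orthogonally. The same is true of the extensions of McShane's identity by Mirzakhani \cite{Mirzakhani} and Tan--Wong--Zhang \cite{TWZ}. Parlier \cite{Parlier} proposed a common generalization, in which a geodesic is followed until it closes up a loop from a prescribed list. His theorem cannot be proved as it stands, because it has counterexamples. Our aim is to determine what is true under its hypotheses, and to prove that simply.

Let $X$ be an orientable hyperbolic surface of finite area whose boundary is a non-empty collection of closed geodesics and cusps. Fix a boundary element $\beta$. If $\beta$ is a cusp, paths along $\beta$ and lengths on $\beta$ refer to the horocycle of length $2$. Let $L$ be the length of $\beta$ in this sense.

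A {\it curve} is a non-trivial free homotopy class of oriented loops, possibly peripheral or non-primitive. A curve or an oriented orthogeodesic {\it supports} the classes of its proper subloops. A set $M$ of curves is a {\it coherent marking} if no curve of $M$ supports a curve of $M$. An orthogeodesic is {\it supportive} if it supports a curve of $M$, and $\OO_M$ denotes the set of unsupportive orthogeodesics leaving from $\beta$. We write $\OO_M^\alpha$ for those which are {\it peripheral} to $\alpha$: they return to $\beta$, and a path along $\beta$ closes them up to a loop in the class $\alpha$. They are counted once for each homotopy class of such a path (see Remark \ref{rem:convention}).

The main theorem of \cite{Parlier} (Theorem 1.1 there, quantified in Theorem 1.4) asserts that for every coherent marking
\begin{equation}\label{eq:claim}
L=\sum_{\eta\in\OO_M}\phi(\eta)+\sum_{\alpha\in M}\ \sum_{\eta\in\OO_M^\alpha}\psi(\eta,\alpha).
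\end{equation}
We use the same letter for a geodesic and its length. When $\beta$ is a geodesic, the gap functions are
$$
\phi(\eta)=\log\coth^2(\eta/2),\qquad
\psi(\eta,\alpha)=\log\frac{\cosh(\alpha/2)+\sqrt{\cosh^2(\alpha/2)+\sinh^2(\eta/2)}}{\sinh(\alpha/2)+\sqrt{\cosh^2(\alpha/2)+\sinh^2(\eta/2)}},
$$
and when $\beta$ is a cusp they are
$$
\phi(\eta)=2e^{-\eta_\circ},\qquad \psi(\eta,\alpha)=e^{-(\alpha+\eta_\odot)/2}.
$$
Here $\eta_\circ$ is the length of $\eta$ after it first crosses the horocycle, and $\eta_\odot$ is its length between the first and last crossings. A curve around a cusp has length $0$, and $\phi(\eta)=0$ if $\eta$ ends in a cusp.

One more definition describes what \eqref{eq:claim} misses. If $\eta=c*\gamma*c'$, where $\gamma$ is a subloop, the {\it lasso} of $\eta$ at $\gamma$ is the orthogeodesic homotopic to $c*\gamma*c^{-1}$. We call $\eta$ {\it stray} if it is supportive and if, at each of its subloops in $M$, the lasso is supportive too.

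\begin{theorem}\label{thm:main}
Let $M$ be a coherent marking, non-empty if $X$ has no boundary geodesic. Then
$$
L=\sum_{\eta\in\OO_M}\phi(\eta)+\sum_{\alpha\in M}\ \sum_{\eta\in\OO_M^\alpha}\psi(\eta,\alpha)+R
$$
with $R\geq0$, and $R=0$ if and only if no stray orthogeodesic leaves from $\beta$. If $X$ has a boundary geodesic, then $R$ is the sum of $\phi(\eta)$ over the stray orthogeodesics leaving from $\beta$.
\end{theorem}

In the excluded case both sums are trivially zero. Summing over boundary elements gives the corrected forms of Theorems 1.2 and 1.3 of \cite{Parlier}. The remainder cannot be dropped:

\begin{theorem}\label{thm:false}
Let $X$ be the thrice punctured sphere, and let $M$ consist of the simple curves around $\beta$ and around one other cusp, with both orientations. Then the left side of \eqref{eq:claim} is $2$ and the right side is $1$. Moreover, for every $X$ and $\beta$, \eqref{eq:claim} fails for some coherent marking made of two simple curves.
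\end{theorem}

On the other hand, the family announced in \cite{Parlier}, which joins the two classical identities and involves all closed geodesics, does exist.

\begin{theorem}\label{thm:normal}
For a normal subgroup $N$ of $\pi_1(X)$, let $M_N$ be the set of curves in $N$ that support no curve in $N$. Then $M_N$ is coherent and satisfies \eqref{eq:claim}, unless $N$ is trivial and $X$ has no boundary geodesic. Every curve belongs to some $M_N$.
\end{theorem}

The proof of Theorem \ref{thm:main} takes place on the circle at infinity. Each deck transformation $g$ determines an interval, which consists of the directions that produce the loop $g$. The only real issue is whether the intervals of $g$ and $h$ can overlap, and this is settled by locating a fixed point of $h^{-1}g$. This replaces the immersed half-pants, the deformation of rays and the passage to the limit for cusps in \cite{Parlier}, which is the only earlier treatment we know of. Apart from basic hyperbolic geometry, we use the same two classical facts as that paper: limit sets of finitely generated Fuchsian groups of the second kind have measure zero, and the geodesic flow of a complete finite area surface is ergodic (see \cite{Nicholls}).

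The markings, the function $\psi$, and the insight that coherence should make gaps disjoint are Parlier's. The gaps measured by $\phi$ are Basmajian's. Describing gaps through fixed points at infinity is standard, see for instance \cite{LM}. Lemma \ref{lem:loop} is a version at infinity of the description of loops by collars in \cite{BPT}, and comparing $g$ and $h$ through $h^{-1}g$ is in the spirit of Gilman and Maskit \cite{GM}. Theorem \ref{thm:normal} uses McShane's idea of stopping at the first self-intersection, applied in a cover. That covers produce identities is also observed in \cite{BPT}.

{\bf Organization.}

Section \ref{sec:prelim} turns the terms of \eqref{eq:claim} into intervals and computes their lengths. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The last section contains the proofs of Theorems \ref{thm:false} and \ref{thm:normal} and the comparison with earlier identities.

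\section{Setup and preliminaries}\label{sec:prelim}

Write $X=\tilde X/\Gamma$, with $\tilde X\subset\Hyp$ convex and $\Gamma\subset\PSL_2(\R)$, so that curves are non-trivial conjugacy classes. Each $g\neq1$ in $\Gamma$ has attracting and repelling fixed points $g^+,g^-$ in $S^1=\partial\Hyp$, which coincide if $g$ is parabolic. On each component of $S^1\setminus\{g^+,g^-\}$, it pushes all points in one direction. Elements with a common fixed point are powers of a single element.

\subsection{Shadows and loops}

The {\it shadow} of a lift of a boundary geodesic is the closed arc of $S^1$ that it cuts off from $\tilde X$. The shadow of a lift of a cusp is its parabolic point. Shadows are pairwise disjoint, they are permuted by $\Gamma$, and their union is dense. If a shadow contains a fixed point of $g$, it is therefore $g$-invariant, so it is either that point or a closed arc between $g^+$ and $g^-$.

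Fix a lift $\tilde\beta$ of $\beta$, with shadow $B$ and stabilizer $\Gamma_B$. Each $\xi\in S^1\setminus B$ is the forward endpoint of a unique complete geodesic $r_\xi$ which starts in $B$ and is orthogonal to $\tilde\beta$. Arc length on $\tilde\beta$ thus identifies $S^1\setminus B$ with $\R$, on which $\Gamma_B$ acts as the group of translations $L\Z$. Orthogeodesics leaving from $\beta$ correspond to $\Gamma_B$-orbits of shadows $C\neq B$: the orthogeodesic $\eta_C$ is the projection of $r_\xi\cap\tilde X$, where $\xi$ is the midpoint of $C$.

An oriented geodesic {\it loops around $g$} if it is not the axis of $g$ and passes through some point $p$ and later through $gp$. The segment from $p$ to $gp$ projects to a subloop in the class of $g$, and all subloops of orthogeodesics arise in this way. Likewise, the class of $h$ supports that of $g$ exactly when, after conjugating $g$, either there are distinct points $p,gp,hp$ in this order on the axis of $h$, or $g=k^m$ and $h=k^n$ with $0<m<n$.

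\begin{lemma}\label{lem:loop}
The geodesic from $x$ to $y$ loops around $g$ if and only if $gx\neq x$ and $y$ lies in the open arc between $gx$ and $g^+$ that does not contain $x$.
\end{lemma}

\begin{proof}
Up to an isometry, $g(z)=z+1$ or $g(z)=\lambda z$ with $\lambda>1$, so $g^+=\infty$. Either condition forces $x$ and $y$ to be finite and, in the second case, non-zero and of the same sign, say positive. The half-circle joining them crosses its image exactly when $g(\min(x,y))<\max(x,y)$. The crossing point $gp$ lies to the right of $p$, so it comes after $p$ exactly when $x<y$. Together these conditions say that $gx<y$.
\end{proof}

\subsection{Gaps and their lengths}

If $g\notin\Gamma_B$, then $g$ has no fixed point in $B$, so in $\R$ we have
$$
gB<g^+\leq g^-<g^{-1}B\qquad\text{or}\qquad g^{-1}B<g^-\leq g^+<gB.
$$
We call $g$ {\it positive} in the first case and {\it negative} in the second. A positive element pushes $S^1\setminus[g^+,g^-]$ in the increasing direction. The {\it gap} $J_g$ is the open interval between $gB$ and $g^+$.

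\begin{lemma}\label{lem:dictionary}
A shadow that meets a gap is contained in it. The subloops of $\eta_C$ correspond to the elements $g\notin\Gamma_B$ with $C\subset J_g$. The subloop given by $g$ is in the class of $g$, and its lasso is $\eta_{gB}$.
\end{lemma}

\begin{proof}
A shadow that contains an endpoint of $J_g$ is $gB$ or is $g$-invariant, and in both cases it misses $J_g$. This gives the first claim.

Let $\xi$ be the midpoint of $C$. Outside $\tilde X$, the translates of $r_\xi$ are rays orthogonal to $\partial\tilde X$, so they can only cross inside $\tilde X$. If $gB=B$ or $gB=C$, then $r_\xi$ and $gr_\xi$ are both orthogonal to $g\tilde\beta$ and do not cross. Otherwise, since $r_\xi$ starts in $B$ and ends outside $gB$, Lemma \ref{lem:loop} says that it loops around $g$ exactly when $\xi\in J_g$. The path $c*\gamma*c^{-1}$ then lifts to a path from $\tilde\beta$ through $p$ and $gp$ to $g\tilde\beta$.
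\end{proof}

Note that $C\subset J_g$ if and only if $C$ lies strictly between $gB$ and $g^nB$ for some $n\geq2$. The order of the shadows depends only on the topology of $X$. Hence so do the subloops and lassos of an orthogeodesic, and whether it is stray.

\begin{lemma}\label{lem:length}
A shadow $C\neq B$ has length $\phi(\eta_C)$. If $g\notin\Gamma_B$ is in the class $\alpha$, then $J_g$ has length $\psi(\eta_{gB},\alpha)$.
\end{lemma}

\begin{proof}
Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $ad-bc=1$ and $a+d=2\cosh(\alpha/2)$, in an upper half-plane model with $\infty\in B$. Then $c\neq0$ and $cg^++d=e^{\alpha/2}$, so
$$
g(\infty)=\frac ac,\qquad g^+=\frac{a-e^{-\alpha/2}}{c}.
$$
If $\beta$ is a cusp, let $\tilde\beta$ be the horizontal line at height $1$. A half-circle whose top is at distance $\eta_\circ$ below this line has diameter $2e^{-\eta_\circ}$. The horocycle $g\tilde\beta$ has diameter $1/c^2$, so $|c|=e^{\eta_\odot/2}$ for $\eta=\eta_{gB}$. The length of $J_g$ is $e^{-\alpha/2}/|c|=\psi(\eta,\alpha)$.

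If $\beta$ is a geodesic, take $B=[-\infty,0]$, so that our coordinate on $S^1\setminus B$ is $\log\xi$. A geodesic with endpoints $0<u<v$ at distance $\eta$ from the imaginary axis satisfies $v/u=\coth^2(\eta/2)$, which gives $\phi$. For $gB=[a/c,b/d]$ this says that $ad=-\sinh^2(\eta/2)$. Conjugation by $z\mapsto1/\bar z$ exchanges $a$ and $d$, so we may assume that $a>0$. Knowing the sum and product of $a$ and $d$, we get
$$
a=\cosh(\alpha/2)+\sqrt{\cosh^2(\alpha/2)+\sinh^2(\eta/2)}.
$$
The length of $J_g$ is $\log\big(a/(a-e^{-\alpha/2})\big)=\psi(\eta,\alpha)$.
\end{proof}

\subsection{The index sets}\label{ss:index}

Call $g\notin\Gamma_B$ {\it marked} if its class is in $M$, and let $U$ be the union of the gaps of marked elements. Call $g$ {\it admissible} if it is marked and $gB$ misses $U$, and let $G\subset U$ be the union of the gaps of admissible elements. By Lemma \ref{lem:dictionary}, each shadow $C\neq B$ lies in one of $\R\setminus U$, $G$ and $U\setminus G$, and
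\begin{equation}\label{eq:dictionary}
\eta_C\text{ is unsupportive}\iff C\subset\R\setminus U,\qquad
\eta_C\text{ is stray}\iff C\subset U\setminus G.
\end{equation}
Now take an orthogeodesic from $\beta$ to $\beta$, closed up by a path along $\beta$. Lifting this loop from a point of $\tilde\beta$ gives an element $g\notin\Gamma_B$, defined up to conjugation by $\Gamma_B$. Conversely, $g$ determines the orthogeodesic $\eta_{gB}$ and the closing path. So the double sum in \eqref{eq:claim} is indexed by the admissible elements up to conjugation by $\Gamma_B$. This conjugation action is free, and it translates the gaps.

\section{Proof of the corrected identity}\label{sec:proof}

We first give a way to recognize a subloop of a closed geodesic.

\begin{lemma}\label{lem:subloop}
Let $g,h\in\Gamma$ with $h$ hyperbolic, and let $K$ be a closed arc between $h^-$ and $h^+$. Suppose that $g$ has no fixed point in $K$, that $g$ and $h$ push its interior in the same direction, and that $gx=hx$ for some $x\in K$. Then $h$ supports $g$.
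\end{lemma}

\begin{proof}
Normalize so that $h(z)=\lambda z$ with $\lambda>1$ and $K=[0,\infty]$. Then $0<x<\infty$ and $g$ has negative fixed points. Since $g$ pushes $K$ forward and $gx=\lambda x$, we have $g(0)>0>g(\infty)$ and $g^{-1}(\infty)>x$. Thus
$$
g(z)=\frac{az+b}{1-cz}\qquad\text{with }a,b,c>0\text{ and }cx<1.
$$
The fixed points are the roots of $cz^2+(a-1)z+b$, so $a>1$. Also $\lambda=(a+b/x)/(1-cx)>a$. The point $p=i\sqrt{b/(ac)}$ satisfies $gp=ap$, so $p,gp,hp$ lie in this order on the axis of $h$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:overlap}
Let $g,h\notin\Gamma_B$ be distinct elements whose gaps meet. If $gB\not\subset J_h$ and $hB\not\subset J_g$, then one of $g,h$ supports the other.
\end{lemma}

\begin{proof}
If $g^+=h^+$, the two gaps lie on the same side of this point. Then $g$ and $h$ are positive powers of one element, and we are done. So assume that $g^+\neq h^+$ and, by symmetry, that $g$ is positive. Put $f=h^{-1}g$.

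{\it First case: $h$ is positive.} We may assume that $h^+<g^+$. If $gB$ and $hB$ were different, the one further to the right would lie in the gap of the other element. So $gB=hB$, and $f\in\Gamma_B$ is a translation of $\R$. As $h^+\in J_g$, we have
$$
g^{-1}h^+<h^+=f(g^{-1}h^+),
$$
so $f$ translates to the right. Therefore $h^{-1}g^-=fg^->g^-$. But $h^{-1}$ moves no point of $[h^-,+\infty)$ to the right, and so
$$
h^+<g^+\leq g^-<h^-.
$$
Lemma \ref{lem:subloop} applies, with $K=S^1\setminus(h^+,h^-)$ and with $x\in B$ a fixed point of $f$.

{\it Second case: $h$ is negative.} Now the hypotheses say that
$$
gB\leq h^+<g^+\leq hB.
$$
Since $\Gamma$ has no elliptic elements, $f$ fixes some $x\in S^1$, and $gx=hx$. We cannot have $x\in[h^+,g^+]$, because there $hx\leq x\leq gx$, with at least one inequality strict.

Nor can we have $x\in[g^-,+\infty)\cup B$. Indeed, $h$ pulls such a point backward into the open arc from $h^+$ to $x$. Meanwhile $g$ pushes it forward no further than $gB$, so $gx$ is in the complementary closed arc from $x$ to $h^+$. Symmetrically, $x\notin(-\infty,h^-]$.

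So $x$ lies in $(h^-,h^+)$ or in $(g^+,g^-)$, and by symmetry we may assume the former. Both $g$ and $h$ push this interval to the right, and $g$ has no fixed point in its closure $K$. Again Lemma \ref{lem:subloop} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We measure $\Gamma_B$-invariant subsets of $\R$ in the quotient $\R/L\Z$.

{\it The two sums.} By Lemma \ref{lem:overlap} and coherence,
\begin{equation}\label{eq:key}
\text{if $g$ is admissible, $h\neq g$ is marked and $J_h$ meets $J_g$, then $hB\subset J_g$.}
\end{equation}
Such an $h$ is not admissible, so the admissible gaps are pairwise disjoint. By Lemma \ref{lem:length} and Section \ref{ss:index}, the double sum is the measure of $G$. The first sum is the measure of the union $D$ of the shadows in $\R\setminus U$.

{\it The set $D\cup U$ has full measure.} It contains every shadow other than $B$. If $X$ has a boundary geodesic, the complement of the shadows lies in the limit set, which has measure zero. If $X$ has only cusps, ergodicity implies that almost every geodesic ray is dense in the unit tangent bundle. Whether a ray is dense depends only on its endpoint, so $r_\xi$ has dense projection for almost every $\xi$. By Lemma \ref{lem:loop}, the geodesics that loop around a given element form a non-empty open set. As $M\neq\emptyset$, such an $r_\xi$ loops around some $g$ whose class is in $M$. Since $r_\xi$ does not cross its $\Gamma_B$-translates, $g$ is marked, and $\xi\in J_g$ by Lemma \ref{lem:loop}.

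{\it The remainder.} The identity now holds with $R$ equal to the measure of $U\setminus G$. If $X$ has a boundary geodesic, the shadows have full measure, and \eqref{eq:dictionary} gives the formula for $R$.

If $U=G$, then $R=0$ and nothing is stray. If $U\neq G$, choose a marked $h$ with $J_h\not\subset G$. By \eqref{eq:key}, $J_h$ meets at most one admissible gap, so $J_h\setminus G$ contains an open interval. Hence $R>0$. This interval meets some shadow $C$, and $\eta_C$ is stray by \eqref{eq:dictionary}.
\end{proof}

\begin{remark}\label{rem:convention}
We allow any closing path along $\beta$, so that a lasso is always peripheral to its loop, as the argument in \cite[Section 3]{Parlier} requires. The definition in \cite[Section 2.2]{Parlier} mentions only the two embedded closing paths. That convention can only remove terms from \eqref{eq:claim}, so the counterexamples below apply to it as well. Theorem \ref{thm:main} also holds for it, with the same proof, if lassos with a non-embedded closing path are treated like supportive ones in the definitions of stray and admissible.
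\end{remark}

\section{Examples and final remarks}

\subsection{Markings with a remainder}

\begin{proof}[Proof of Theorem \ref{thm:false}]
For the thrice punctured sphere, take $\Gamma=\Gamma(2)$ and $B=\{\infty\}$. The other shadows are the reduced fractions $r/s$ with $s>0$. They belong to $\beta$ if $s$ is even, to a second cusp $\gamma$ if $r$ is even, and to the third cusp $\delta$ if $r$ and $s$ are odd. The stabilizer of $r/s$ is generated by $\left(\begin{smallmatrix}1-2rs&2r^2\\-2s^2&1+2rs\end{smallmatrix}\right)$. The gaps of this element and of its inverse are
$$
J^-(r/s)=\Big(\frac rs-\frac1{2s^2},\,\frac rs\Big),\qquad
J^+(r/s)=\Big(\frac rs,\,\frac rs+\frac1{2s^2}\Big),
$$
the two halves of the projection of a Ford circle. These are all the gaps of simple curves. The gaps $J^+$ belong to $\beta,\gamma,\delta$, oriented consistently as the boundary, and the gaps $J^-$ belong to their inverses.

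Let $M=\{\beta^{\pm1},\delta^{\pm1}\}$, which is coherent because its curves are simple. The marked gaps are those with $r$ odd. For every $n\geq1$, the gaps $J^+(1/(n+1))$ and $J^-(1/n)$ overlap, because
$$
\frac1{2n^2}+\frac1{2(n+1)^2}>\frac1n-\frac1{n+1}.
$$
So $U$ contains all of $[-1,1]$, except possibly $0$ and the points $\pm1/n$. For a marked $g$, the point $gB$ is a reduced fraction $(2rs\pm1)/(2s^2)$ with $r$ odd. It is one of these exceptional points only if $r/s=\pm1$ and $gB=\pm1/2$. Both of these elements are admissible, since $p/q\in J^\pm(r/s)$ forces $1/(qs)<1/(2s^2)$, that is $s<q/2$.

The double sum in \eqref{eq:claim} thus has exactly two terms, the lengths of $(1/2,1)$ and $(-1,-1/2)$. The first sum is zero. So the right side of \eqref{eq:claim} equals $1$.

For general $X$, take a pants decomposition, and let $P$ be the pair of pants with $\beta$ as a cuff. Identify $P$ topologically with the surface above, and let $M=\{\beta^{-1},\delta\}$. Then $\gamma\notin M$; this holds even on a one-holed torus, where $\gamma=\delta^{-1}$. The orthogeodesic $\eta_{5/12}$ of $P$ goes from $\beta$ to $\beta$, so it is also an orthogeodesic of $X$, with the same subloops and lassos. Checking $s\leq5$, the gaps of simple curves that contain $5/12$ are
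$$
J^+(0),\qquad J^-(1/2),\qquad J^+(2/5).
$$
The first and last belong to $\gamma$. So $\eta_{5/12}$ has just one subloop in $M$, and the lasso there is $\eta_{3/8}$. This lasso supports $\delta$, because $3/8\in J^+(1/3)=(1/3,7/18)$. Thus $\eta_{5/12}$ is stray, and $R>0$.
\end{proof}

No other function $\psi$ of the two lengths would repair the first example. On the same surface, the marking $\{\gamma^{\pm1},\delta^{\pm1}\}$ has four admissible gaps modulo $\Gamma_B$, namely $J^\pm(0)$ and $J^\pm(1)$. They have the same values of $\alpha$ and $\eta_\odot$ as the two gaps above, so the two totals cannot both be $2$.

The example also locates the error in \cite[Section 3]{Parlier}. There a supportive lasso is repeatedly replaced by its own lasso at its first marked subloop. It is claimed that each gap is contained in the next, and that the process stops. For $M=\{\beta^{\pm1},\delta^{\pm1}\}$, the process alternates forever between $\eta_{3/8}$ and $\eta_{7/18}$. Their gaps $(3/8,1/2)$ and $(1/3,7/18)$ overlap without being nested.

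\subsection{Markings without a remainder}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Coherence is immediate from the definition. A loop belongs to $N$ exactly when its lifts to $X_N=\tilde X/N$ are closed. So an orthogeodesic, or a curve in $N$, supports no curve in $N$ exactly when its lifts to $X_N$ are simple. In particular $M_N\neq\emptyset$ if $N$ is non-trivial.

Let $\eta$ be supportive. Lift it to $X_N$ and follow the lift until it first meets itself. This traces an embedded path $c$ followed by a simple essential loop $\gamma$, which meets $c$ only at its endpoint. Thus $\gamma$ projects to a subloop of $\eta$ that lies in $M_N$. The path $c*\gamma*c^{-1}$ can be pushed off itself to a simple arc, so the orthogeodesic of $X_N$ homotopic to it is simple. The lasso of $\eta$ at this subloop is therefore unsupportive. Hence nothing is stray, and Theorem \ref{thm:main} gives \eqref{eq:claim}.

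For the last claim we use a theorem of Weinbaum \cite{Weinbaum}: in a free group, no non-empty proper subword of a cyclically reduced word $w$ lies in the normal closure of $w$. Cut $X$ into a disk along disjoint simple orthogeodesics. In the dual basis of $\Gamma$, the geodesic (or horocycle) representing a curve $\alpha$ spells a cyclically reduced word $w$. Move the cuts slightly, if necessary, so that they avoid its self-crossings. A proper subloop then spells a subword of a cyclic permutation of $w$. This subword is non-empty and proper, because the subloop and its complementary loop are both essential. So $\alpha\in M_N$, where $N$ is the normal closure of $\alpha$.
\end{proof}

\subsection{Relation to earlier identities}

For trivial $N$, the marking $M_N$ is empty and \eqref{eq:claim} is Basmajian's identity.

For $N=\Gamma$, the marking consists of all simple curves, and $\OO_M$ consists of the simple orthogeodesics leaving from $\beta$. Collecting the terms that belong to each embedded pair of pants, as in \cite[Section 4.2]{Parlier}, gives the identities of McShane, Mirzakhani and Tan--Wong--Zhang. For $N$ of finite index, one obtains these same identities on the cover $X_N$, written in terms of $X$. Whenever $N$ is characteristic, $M_N$ is invariant under the mapping class group.

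{\it Final remarks}

Since being stray is a topological property, the validity of \eqref{eq:claim} for a non-empty coherent marking does not depend on the hyperbolic metric. It would be interesting to have a list of the markings without stray orthogeodesics, and to know how far it goes beyond the markings $M_N$.

\end{document}
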